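\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut} \DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU} \DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\newcommand{\C}{\mathbb{C}} \newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}

\begin{document}

\title[Compact moduli of solitons]{Compact moduli spaces of smooth K\"ahler-Ricci solitons and Sasaki-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the moduli space of shrinking K\"ahler-Ricci solitons on Fano manifolds can have compact connected components of positive dimension. The same holds for Sasaki-Einstein metrics on canonical circle bundles. More precisely, for $3\le d\le 2m$ the whole GIT moduli space of hypersurfaces of degree $d$ in $\PP^m$ occurs as such a component. Every point of it, including those given by singular hypersurfaces, corresponds to a smooth metric on one fixed manifold.
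\end{abstract}

\maketitle

\section{Introduction}

This paper starts from the last section of Zhang's work \cite{Zh}. There, after proving a stability theorem for K\"ahler-Einstein metrics under deformations of the complex structure, he asks for an extension to K\"ahler-Ricci solitons. He also asks whether the space of canonical metrics is closed under a suitable stability condition. The theory developed since then obtains closedness by adding singular varieties to the moduli space. We show that there are moduli spaces of solitons, of arbitrarily large dimension, to which nothing has to be added.

Let $X$ be a Fano manifold of dimension $n$. We write a Hermitian metric on $-K_X$ as $e^{-\phi}$ and regard it also as a volume form. Suppose its curvature $\omega=\ddb\phi$ is positive. Each holomorphic Killing field $\xi$ has a Hamiltonian $h_\xi$, which we normalize by $\int_Xh_\xi e^{-\phi}=0$. We call $\omega$ a \emph{$\gamma$-soliton} with vector field $\xi$ if, after adding a constant to $\phi$,
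\begin{equation}\label{sol}
\gamma(h_\xi)\,\omega^n=e^{-\phi}.
\end{equation}
Throughout, $\gamma$ is one of the two increasing functions
\begin{equation}\label{gamma}
\gamma(x)=e^x,\qquad \gamma(x)=\Big(1-\frac{x}{n+2}\Big)^{-n-2}\quad(x<n+2).
\end{equation}
The first choice gives the shrinking K\"ahler-Ricci solitons. The second gives the Sasaki-Einstein metrics on the circle bundle of $K_X$ that are invariant under rotation of the fibers; see \cite{AC} and \cite[Proposition 2]{AJL}. In both cases $\xi=0$ means that $\omega$ is K\"ahler-Einstein.

Let $\mathcal M_n(\gamma)$ be the set of $n$-dimensional $\gamma$-solitons up to holomorphic isometry. We give it the topology of $C^\infty$ convergence of pairs $(J,\omega)$ modulo diffeomorphisms. It is Hausdorff, since diffeomorphisms act properly on metrics. Let
$$\mathfrak M_{m,d}=\PP(\Sym^d\C^{m+1})/\!/\SL_{m+1}$$
be the GIT moduli space of hypersurfaces of degree $d$ in $\PP^m$. It is an irreducible projective variety. Our main result is the following.

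\begin{theorem}\label{main}
Let $3\le d\le 2m$, and let $\gamma$ be either function in {\rm(\ref{gamma})}. Put $n=\binom{m+d}{d}+m-1+2N$. For every sufficiently large $N$, the space $\mathcal M_n(\gamma)$ has a connected component homeomorphic to $\mathfrak M_{m,d}$.
\end{theorem}

In particular the component is compact. The curvature and all its derivatives are uniformly bounded on it, and every Gromov-Hausdorff limit of its members is a smooth member of the same component. Plane cubics give a component homeomorphic to $S^2$.

The manifolds are explicit. Put $q=\binom{m+d}{d}-1$ and
$$Y=\PP^m\times\PP^{q-1},\qquad G=\SL_{m+1}\times\SL_q,\qquad M=\OO_Y(d,1).$$
Write $M=L_++L_-$, where $L_+=\OO_Y(\lceil d/2\rceil,1)$ and $L_-=\OO_Y(\lfloor d/2\rfloor,0)$. We also use an auxiliary factor
$$B=(\PP^1\times\PP^1)^N,\qquad \Lambda=\OO(1,-1)^{\boxtimes N}.$$
Let $\mathbf P\to Y\times B$ be the split $\PP^2$-bundle with tautological class $\Theta$ and fiber coordinates
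$$t\in H^0(\Theta),\qquad u_\pm\in H^0(\Theta+L_\pm\pm\Lambda).$$
For $0\ne F\in H^0(Y,M)$, with zero divisor $D_F$, define the conic bundle
\begin{equation}\label{XF}
X_F=\{u_+u_-=Ft^2\}\subset\mathbf P.
\end{equation}
The group $T=\C^*$ acts on it by $u_\pm\mapsto\tau^{\pm1}u_\pm$. Semistability and polystability of $F$ always refer to the action of $G$.

\begin{theorem}\label{t2}
If $F$ is semistable, then $D_F$ is smooth. If $D_F$ is smooth, then $X_F$ is a Fano manifold. For $N$ sufficiently large there is $\xi_0$ in the Lie algebra of $S^1\subset T$ such that the following holds whenever $D_F$ is smooth.
\begin{enumerate}
\item $X_F$ has a $\gamma$-soliton with vector field $\xi_0$ if and only if $F$ is polystable.
\item If $F$ is semistable, or if the line $\C F$ has finite stabilizer, then every $\gamma$-soliton on $X_F$ has vector field $\xi_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
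Two ideas lie behind the construction. First, the castling transform \cite{SK} replaces hypersurfaces of $\PP^m$ by divisors in $Y$. This keeps the GIT quotient and makes every semistable divisor smooth. Second, twisting by $\Lambda$ concentrates the Duistermaat-Heckman measure of $T$ at one point. As a result $D_F$ enters the stability of $X_F$ with an arbitrarily small coefficient, and stability reduces to GIT.
\end{remark}

\begin{remark}
We do not obtain $\xi_0=0$. The existence of such components for K\"ahler-Einstein Fano manifolds is left open; see \S4.
\end{remark}

We now describe the earlier work. Deformations of K\"ahler-Einstein Fano manifolds were studied in \cite{Sz,Zh,CSYZ}, and those of solitons in \cite{In,Fu}. Inoue \cite{In} constructed the moduli space of K\"ahler-Ricci solitons. Compactifications by singular varieties were obtained in \cite{DS,OSS,LWX} for K\"ahler-Einstein metrics, and in \cite{Od} for Sasaki-Einstein metrics. We know of no earlier component of positive dimension that is compact without singular members. The existence criterion we use is due to Han and Li \cite{HL} and to Blum, Liu, Xu and Zhuang \cite{BLXZ}.

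Conic bundles of the form (\ref{XF}), and the relation of their stability to that of a pair on the base, were studied in \cite{CDFKM,Ma}. The closest examples are those of Miao and Wang \cite{MW}, who related solitons on certain Fano threefolds to GIT stability of plane cubics. Twisting by bundles such as $\Lambda$ goes back to Koiso and Sakane \cite{KS}, and its description by weights is in \cite{AJL}. For a pair whose boundary is a small multiple of a pluri-anticanonical divisor, K-stability is known to agree with GIT stability \cite{ADL,Zhou}. Our $M$ is not proportional to $-K_Y$, so in place of those results we prove a direct quantitative estimate.

In \S2 we prove Theorem \ref{t2}, and in \S3 we deduce Theorem \ref{main}. Some remarks and questions are collected in \S4. The Appendix \S5 contains the estimate for valuations on $Y$; it does not depend on the other sections.

\section{Proof of Theorem \ref{t2}}

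We assume $N\ge2$ and put $H=\SL_2^{2N}$. This group acts on $X_F$ through $(B,\Lambda)$. We denote by $\mathfrak g,\mathfrak h,\mathfrak t$ the Lie algebras of $G,H,T$, and by $\pi:X_F\to Y\times B$ the projection. Let $Z_F\to Y$ be the conic bundle defined by (\ref{XF}) without $B$ and $\Lambda$. Then $X_F\to B$ is the bundle with fiber $Z_F$ associated to $\Lambda$ by the action of $T$.

\subsection{Preliminary lemmas}

We first state the known results that we need. Let a torus $T$ act on a Fano manifold $X$. For a metric invariant under the compact torus, let $\mu$ be the moment map, normalized as in \S1. Given a smooth function $g>0$ on the moment polytope, consider the equation
\begin{equation}\label{gsol}
g(\mu)\,\omega^n=e^{-\phi}.
\end{equation}
The following facts are proved in \cite{BW,HL,BLXZ}; see \cite[\S1]{Li} for an account.

\smallskip
(A) A solution $\omega$ is unique up to the connected centralizer $\Aut^0(X,T)$ of $T$. Its isometries in this group form a maximal compact subgroup, whose Lie algebra $\mathfrak k$ is a real form of the Lie algebra of $\Aut^0(X,T)$. Let $\triangle_g$ be the weighted Laplacian of the measure $g(\mu)\omega^n$. The invariant real solutions of $(\triangle_g+1)\psi=0$ are exactly the $h_\eta$ with $\eta\in\mathfrak k$.

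(B) Let $\eta$ lie in the Lie algebra of a compact torus commuting with $T$. The integral $\int_Xh_\eta\,g(\mu)\omega^n$ does not depend on the invariant metric. It vanishes if (\ref{gsol}) is solvable.

(C) Equation (\ref{gsol}) is solvable if and only if every $T$-equivariant special test configuration satisfies
$$\beta(w):=A_X(w)-S_g(w)\ge0,$$
with equality only for products. Here $w$ is the valuation of $\C(X)$ given by the central fiber, and $A_X$ is the log discrepancy. The number $S_g(w)$ is the limit of the averages of $w/k$ over bases of $H^0(X,-kK_X)$ consisting of weight vectors and adapted to $w$, a vector of weight $j$ being counted with the factor $g(j/k)$.
\smallskip

Here a basis $\{s_\alpha\}$ is \emph{adapted} to $w$ if $w(\sum c_\alpha s_\alpha)=\min_{c_\alpha\neq0}w(s_\alpha)$ for all constants $c_\alpha$.

\begin{lemma}\label{castling}
We have $\PP(H^0(Y,M))/\!/G\cong\mathfrak M_{m,d}$. If $F$ is semistable, then $D_F$ is smooth.
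\end{lemma}
\begin{proof}
Let $V=H^0(\PP^m,\OO(d))$, which has dimension $q+1$. Write $F=\sum_{i=1}^qy_if_i$ with $f_i\in V$, and put
$$f=f_1\wedge\dots\wedge f_q\in\textstyle\bigwedge^qV\cong V^*.$$
The coordinates of $f$ are the maximal minors of $F$, and they freely generate the ring of $\SL_q$-invariants. This gives the isomorphism. It also shows that $F$ is semistable if and only if $f$ is.

Suppose $f$ is semistable. Then $f\neq0$, and its kernel is the span of the $f_i$. If the $f_i$ had a common zero, $f$ would be proportional to evaluation at that point. This is a highest weight vector, which is unstable. So the functions $\partial F/\partial y_i=f_i$ have no common zero, and $D_F$ is smooth.
\end{proof}

For $\mu\in[-1,1]$ put $\mu_\pm=\max(\pm\mu,0)$ and
$$L_\mu=-K_Y-\mu_+L_+-\mu_-L_-.$$
Since $d\le2m$, both degrees of $L_\mu$ are at least $1$.

\begin{lemma}\label{fano}
The varieties $X_F$ and $Z_F$ are Fano with canonical singularities. They are smooth if $D_F$ is smooth. The weight decomposition for $T$ is
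\begin{equation}\label{weights}
H^0(X_F,-kK)=\bigoplus_{|j|\le k}t^{k-|j|}u_\pm^{|j|}\,H^0(Y,kL_{j/k})\otimes H^0(B,-kK_B-j\Lambda),
\end{equation}
where $\pm$ is the sign of $j$. The same holds for $Z_F$ without the last factor.
\end{lemma}
\begin{proof}
At a singular point we have $u_\pm=0$ and $F=dF=0$. A general surface section through such a point has a singularity of type $A$, so the point is canonical. Adjunction gives $-K_{X_F}=\Theta-K_{Y\times B}$. This class is ample because $-K_{Y\times B}$ and $-K_{Y\times B}-L_\pm\mp\Lambda$ are ample. The monomials $t^{k-|j|}u_\pm^{|j|}$ form a basis in degree $k$ of the coordinate ring of each conic, which gives (\ref{weights}). Finally, $T$ preserves the equation (\ref{XF}) and has determinant one. Hence its canonical action on $-K$ is the evident one.
\end{proof}

We choose the sign of the moment map so that the $j$-th summand corresponds to $\mu=j/k$. Then the Duistermaat-Heckman measure of $X_F$ is proportional to $(4-\mu^2)^N\vol(L_\mu)\,d\mu$ on $[-1,1]$.

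\begin{lemma}\label{deform}
Suppose $D_F$ is smooth, and let $\mathfrak g_{[F]}$ be the stabilizer of $\C F$ in $\mathfrak g$. Then
$$H^0(T_{X_F})\cong\mathfrak t\oplus\mathfrak h\oplus\mathfrak g_{[F]},\qquad H^1(T_{X_F})\cong H^0(Y,M)/(\mathfrak gF+\C F).$$
The summand $\mathfrak t$ is central. The second isomorphism is induced by the Kodaira-Spencer map of the family {\rm(\ref{XF})}.
\end{lemma}
\begin{proof}
Write $X=X_F$. The bundles $\pm\Lambda$ have no cohomology, and $\pm2\Lambda$ have cohomology only in degree $N\ge2$. So a line bundle on $Y\times B$ whose component on $B$ is one of these has $H^0=H^1=0$. Taking direct images under $\pi$, we find that the three bundles $\Theta$ and $\Theta+L_\pm\pm\Lambda$ have $H^1=0$ on $X$. Their spaces of sections are spanned by $t$ and $u_\pm$ respectively. In the same way, the normal bundle $2\Theta+M$ of $X$ has space of sections $H^0(Y,M)\,t^2$.

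The manifold $\mathbf P$ is toric. Restrict its Euler sequence to $X$ and use $R\pi_*\OO_X=\OO_{Y\times B}$. This gives
$$H^1(T_{\mathbf P}|_X)=0,\qquad H^0(T_{\mathbf P}|_X)=\mathfrak g\oplus\mathfrak h\oplus\C^2,$$
where $(c_+,c_-)\in\C^2$ rescales $u_+$ and $u_-$. The map to sections of the normal bundle kills $\mathfrak h$. It sends $\eta\in\mathfrak g$ to $-(\eta F)t^2$, and $(c_+,c_-)$ to $(c_++c_-)Ft^2$. Its kernel is $H^0(T_X)$ and its cokernel is $H^1(T_X)$.
\end{proof}

\subsection{Concentration of the Duistermaat-Heckman measure}

For real $s$, let $\nu_s$ be the probability measure on $[-1,1]$ proportional to
$$\gamma(s\mu)\,(4-\mu^2)^N\vol(L_\mu)\,d\mu.$$

\begin{lemma}\label{conc}
For large $N$ there is $s=s(N)$ such that $\nu=\nu_s$ has barycenter zero. The number
\begin{equation}\label{c}
c=\int\mu_+\,d\nu=\int\mu_-\,d\nu
\end{equation}
is positive and tends to zero as $N\to\infty$.
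\end{lemma}
\begin{proof}
Let $C_0$ be a Lipschitz constant for $\log\vol(L_\mu)$. It does not depend on $N$, and we may assume $n+2\ge2C_0$. Both functions in (\ref{gamma}) satisfy $\gamma(x)\ge e^{2x}\gamma(-x)$ for $0\le x\le C_0$. So for $s=C_0$ the density at $\mu>0$ is at least the density at $-\mu$. For $s=-C_0$ the reverse holds. Hence the barycenter vanishes for some $|s|\le C_0$.

For this $s$ the function $\gamma(s\mu)\vol(L_\mu)$ lies between two positive constants independent of $N$. The factor $(4-\mu^2)^N$ then forces $\nu$ to converge to the Dirac mass at $0$.
\end{proof}

From now on $\xi_0$ is the vector field with Hamiltonian $s\mu$. Note that any $\gamma$-soliton on $X_F$ is $S^1$-invariant. This follows from (A), since $T$ is central in $\Aut^0(X_F)$.

\begin{lemma}\label{reduce}
Suppose $D_F$ is smooth. Then $X_F$ has a $\gamma$-soliton with vector field $\xi_0$ if and only if {\rm(\ref{gsol})} is solvable on $Z_F$ for
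\begin{equation}\label{g}
g(\mu)=\gamma(s\mu)(4-\mu^2)^N.
\end{equation}
\end{lemma}
\begin{proof}
By (A), a soliton on $X_F$ may be taken invariant under $S^1\times\SU(2)^{2N}$. The second factor acts transitively on $B$, and its isotropy group acts on $Z_F$ through $S^1$. So restriction to a fiber identifies invariant metrics on $-K_{X_F}$ with $S^1$-invariant metrics $e^{-\phi}$ on $-K_{Z_F}$.

In the splitting given by the invariant connection of $\Lambda$, the curvature on $X_F$ equals $\omega=\ddb\phi$ on the fiber. On the two lines of each pair in $B$ it equals $(2\mp\mu)$ times the Fubini-Study form; cf. \cite[\S5]{AJL}. Thus it is positive exactly when $\omega$ is. Up to constants, the two sides of (\ref{sol}) are $g(\mu)\omega^{\dim Z_F}\wedge dV_B$ and $e^{-\phi}\wedge dV_B$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

Let $w$ be the valuation of a $T$-equivariant special test configuration of $Z=Z_F$. Its restriction $v$ to $\C(Y)$ is trivial or a multiple of a divisorial valuation. Choose homogeneous coordinates $x_{1j}$ on $\PP^m$ and $x_{2j}$ on $\PP^{q-1}$ adapted to $v$. Put $\rho_{ij}=v(x_{ij})$, and let $\bar\rho_i$ be the mean of the $\rho_{ij}$ over $j$. Let $v_0$ be the monomial valuation with these weights, and set
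\begin{equation}\label{a}
\ell(\OO(l_1,l_2))=l_1\bar\rho_1+l_2\bar\rho_2,\qquad a=A_Y(v)-\sum_{i,j}\rho_{ij}.
\end{equation}
Note that $\sum\rho_{ij}=\ell(-K_Y)$. Also $a\ge0$, since $a$ is the log discrepancy of $v$ with respect to the coordinate hyperplanes. We compute $\beta$ for the weight (\ref{g}). The main step is the following.

\begin{claim}\label{key}
There are $\delta,C>0$, depending only on $m$ and $d$, such that
\begin{equation}\label{keyineq}
\beta(w)\ge(\delta-Cc)\,a+c\,\big(\ell(M)-v_0(F)\big).
\end{equation}
If $a=0$, then $v=v_0$ and equality holds.
\end{claim}
\begin{proof}
Trivialize $L_+$ and $K_Y$ near the center of $v$. Let $u=u_+/t$, and let $\Omega_Y$ be the local generator of $K_Y$. The form $\Omega_Y\wedge du/u$ has a simple pole along $\{t=0\}$. It has no other zeros or poles, since $F=uu'$ with $u'=u_-/t$ gives $dF\wedge du/u=du'\wedge du$. As $w$ is $T$-invariant, it is monomial in $u$ over $v$. So its log discrepancy for this form is $A_Y(v)$, that is,
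$$A_Z(w)=A_Y(v)+w(t).$$

Put $\alpha_\pm=w(u_\pm)-w(t)$, so that $\alpha_++\alpha_-=v(F)$. For a section $f$ on $Y$ we have
$$w(t^{k-|j|}u_\pm^{|j|}f)=k\,w(t)+|j|\,\alpha_\pm+v(f).$$
Let $\sigma(L;v)$ be the mean of $v$ over an adapted basis of $H^0(Y,L)$. Let $p_{k,j}$, $|j|\le k$, be the probabilities proportional to $g(j/k)h^0(Y,kL_{j/k})$. Placed at the points $j/k$, they converge to $\nu$. By Lemma \ref{fano} and (\ref{c}),
\begin{equation}\label{beta}
\beta(w)=A_Y(v)-c\,v(F)-\lim_{k\to\infty}\sum_jp_{k,j}\frac{\sigma(kL_{j/k};v)}{k}.
\end{equation}

Now apply Theorem \ref{app} with $R=q$. The degrees of $kL_{j/k}$ are at least $k$ and at most those of $-kK_Y$. Hence for $k\ge28$,
$$v(F)\le v_0(F)+Ca,\qquad \frac{\sigma(kL_{j/k};v)}{k}\le\ell(L_{j/k})+(1-\delta)a.$$
Since $\ell$ is linear and $\int L_\mu\,d\nu=-K_Y-cM$, substitution in (\ref{beta}) gives (\ref{keyineq}). If $a=0$, the same theorem gives $v=v_0$, and both estimates are equalities.
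\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The first two assertions are in Lemmas \ref{castling} and \ref{fano}. By Lemma \ref{conc}, we have $Cc<\delta$ for all large $N$. By Lemma \ref{reduce}, part (1) amounts to checking (C) on $Z_F$.

Suppose $F$ is polystable. A multiple of the weights $\rho_{ij}-\bar\rho_i$ defines a one-parameter subgroup of $G$. Its least weight on $F$ is the same multiple of $v_0(F)-\ell(M)$. So $v_0(F)\le\ell(M)$, and Claim \ref{key} gives $\beta(w)\ge0$.

If $\beta(w)=0$, then $v=v_0$ and $v_0(F)=\ell(M)$. The initial form $F_0$ of $F$ is then a limit of $F$ under this subgroup. The orbit of $F$ is closed, so $F_0\in G\cdot F$. The graded ring of $w$ has the decomposition of Lemma \ref{fano}, with the relation $u_+u_-=F_0t^2$. Hence the central fiber is $Z_{F_0}\cong Z_F$, and the test configuration is a product. Thus the soliton exists.

Suppose $F$ is not polystable. By the Hilbert-Mumford criterion, some one-parameter subgroup takes $F$ in the limit either to $0$ or to a polystable vector. Let $v$ be the corresponding monomial valuation and $F_0$ the initial form of $F$. Degenerating $F$ to $F_0$ in the equation of $Z_F$ gives a test configuration, which is special by Lemma \ref{fano}. By Claim \ref{key}, it has $\beta=c(\ell(M)-v(F))$.

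In the first case $\beta<0$. In the second case $\beta=0$, and we must check that the test configuration is not a product. The fixed locus of $T$ consists of two copies of $Y$ and the set $\{u_+=u_-=0\}$. In either copy of $Y$, the divisor $D_F$ is the set of points joined to this third component by an orbit. So an equivariant isomorphism $Z_F\cong Z_{F_0}$ would give $(Y,D_F)\cong(Y,D_{F_0})$. As $m\ne q-1$, this would mean $F_0\in\C^*G\cdot F$. That is impossible, because $F_0$ is polystable and $F$ is not. This proves (1).

Under either hypothesis of (2), the algebra $\mathfrak g_{[F]}$ annihilates $F$. In the semistable case this holds because some invariant of positive degree is nonzero at $F$. By Lemma \ref{deform}, $\Aut^0(X_F)$ is the image of $T\times H\times G_F^0$, where $G_F$ is the stabilizer of $F$.

Let $\xi$ be the vector field of a $\gamma$-soliton. Choose a maximal compact torus whose Lie algebra contains $\xi$; it also contains $\xi_0$. We claim that for every $\eta$ in this Lie algebra,
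$$\int_{X_F} h_\eta\,\gamma(h_{\xi_0})\,\omega^n=0.$$
For $\eta\in\mathfrak t$ this is the choice of $s$. For $\eta$ in the other factors, the integral is a limit of weighted traces of $\eta$ on the summands of (\ref{weights}). These traces vanish, since each summand is a representation of the semisimple group $G\times H$. By (B), the same identity holds with $\xi$ in place of $\xi_0$. Taking $\eta=\xi-\xi_0$ and subtracting, we get
$$\int_{X_F}(h_\xi-h_{\xi_0})\big(\gamma(h_\xi)-\gamma(h_{\xi_0})\big)\,\omega^n=0.$$
Since $\gamma$ is strictly increasing, $\xi=\xi_0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $N$ as in Theorem \ref{t2}. Each point of $\mathfrak M_{m,d}$ is represented by a polystable $F$, unique up to $\C^*\times G$. By Theorem \ref{t2} and (A), taking the soliton on $X_F$ defines a map
$$\iota:\mathfrak M_{m,d}\to\mathcal M_n(\gamma).$$
We establish its properties in three lemmas.

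\begin{lemma}\label{inj}
The map $\iota$ is injective.
\end{lemma}
\begin{proof}
We recover $(Y,D_F)$ from $X_F$. Consider the prime divisors
$$S_\pm=\{t=u_\mp=0\},\qquad E_\pm=\{F=u_\pm=0\}.$$
Each is covered by curves that it meets negatively. For $E_\pm$ take the components of the singular conics, and for $S_\pm$ take suitable lines in $B$. So none of the four moves in its linear system.

Conversely, a prime divisor that does not move is invariant under $T\times H$. Any invariant prime divisor other than these four is pulled back from $Y$, and therefore moves. So the set of four divisors is intrinsic to $X_F$.

They form a chain $S_+,E_-,E_+,S_-$, so $E_++E_-$ is also intrinsic. This is the pullback of $D_F$, and its linear system defines the map $X_F\to Y$. Thus $X_F\cong X_{F'}$ implies $(Y,D_F)\cong(Y,D_{F'})$, and so $F'\in\C^*G\cdot F$.
\end{proof}

\begin{lemma}\label{open}
The image of $\iota$ is open.
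\end{lemma}
\begin{proof}
Let $F$ be polystable. By Lemma \ref{deform}, the Kodaira-Spencer map of our family is onto at $F$. By the completeness theorems of Kodaira-Spencer and Kuranishi, every complex structure close to that of $X_F$ is isomorphic to some $X_{F'}$ with $F'$ close to $F$. Such an $F'$ is semistable. If $X_{F'}$ has a $\gamma$-soliton, then by Theorem \ref{t2} its vector field is $\xi_0$ and $F'$ is polystable. By uniqueness, this soliton lies in the image of $\iota$.
\end{proof}

The automorphism group of $X_F$ jumps as $F$ varies, so continuity needs more than the implicit function theorem. We use a finite dimensional reduction in the manner of \cite{Sz,In}, with a fiber integral as in \cite{DH}.

\begin{lemma}\label{cont}
The map $\iota$ is continuous.
\end{lemma}
\begin{proof}
Take a convergent sequence in $\mathfrak M_{m,d}$. Represent its terms by unit vectors $F_i$ of least norm in their $G$-orbits. By the Kempf-Ness theorem such vectors form a compact set of polystable vectors. So a subsequence converges to a polystable $F$ representing the limit. It suffices to show that along this subsequence the solitons of $X_{F_i}$ converge to that of $X=X_F$.

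Let $K$ be a maximal compact subgroup of $T\times H\times G_F^0$, with Lie algebra $\mathfrak k$. By Lemma \ref{deform} and (A), we may take the soliton $\phi_0$ of $X$ to be $K$-invariant. Let $U$ be a $K$-invariant complex complement to $\mathfrak gF+\C F$ in $H^0(Y,M)$. The group $K^{\C}$ acts on the family $X_{F+b}$, $b\in U$, whose Kodaira-Spencer map at $0$ is an isomorphism. Up to the action of $\C^*\times G$ we have $F_i=F+b_i$ with $b_i\to0$. Let $p$ be the projection of this family to a small ball in $U$.

Put $g(\mu)=\gamma(s\mu)$. For a positive $S^1$-invariant metric on a fiber, define the signed measure
$$\Xi=\frac{e^{-\phi}}{\int e^{-\phi}}-\frac{g(\mu)\omega^n}{V_g},\qquad V_g=\int g(\mu)\omega^n.$$
It has total mass zero, and it vanishes exactly for solitons. The number $V_g$ is independent of $b$ and $\phi$.

Trivialize the family smoothly and $K$-equivariantly. Let $\mathcal N$ be the space of $S^1$-invariant functions on $X$ that are orthogonal in $L^2(e^{-\phi_0})$ to the constants and to all $h_\eta$, $\eta\in\mathfrak k$. On $\mathcal N$, the linearization at $\phi_0$ of the density of $\Xi$ is $-(\triangle_g+1)$, which is invertible by (A). Extend $\phi_0$ to a $K$-invariant family of metrics and correct it by elements of $\mathcal N$. The implicit function theorem and elliptic regularity give a smooth $K$-invariant family $\phi_b$ whose measures $\Xi_b$ annihilate $\mathcal N$. For small $b$, the constants and the Hamiltonians for $\phi_b$ still span a complement of $\mathcal N$. Hence
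\begin{equation}\label{zero}
\phi_b\text{ is a soliton if }\int_{X_{F+b}}h_\eta\,\Xi_b=0\text{ for all }\eta\in\mathfrak k.
\end{equation}

Regard the family as a metric $e^{-\phi}$ on the relative anticanonical bundle, with curvature $\omega$ on the total space. On the ball consider the $K$-invariant $(1,1)$-form
$$\Omega=-\ddb\log\int_{X_{F+b}}e^{-\phi}-\frac{p_*\big(g(\mu)\omega^{n+1}\big)}{(n+1)V_g}.$$
Each form $d\mu\wedge\omega^r$ is a multiple of the contraction of $\omega^{r+1}$ with a vertical vector field. So $p_*$ kills its product with any function. It follows that $\Omega$ is closed. With the convention $i_\eta\omega=-dh_\eta$, it also follows that
$$i_\eta\,p_*\big(g(\mu)\omega^{n+1}\big)=-(n+1)\,d\,p_*\big(h_\eta\,g(\mu)\omega^n\big).$$
The first term of $\Omega$ has Hamiltonian $\int h_\eta e^{-\phi}/\int e^{-\phi}$, as one sees by differentiating its potential along $J\eta$. So the integrals in (\ref{zero}) form the moment map of $\Omega$ that vanishes at $b=0$.

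Next we show that $\Omega$ is positive at $0$. Restrict the family to a disc through $0$, and let $\chi$ be the geodesic curvature of $\phi$. Berndtsson's formula \cite[Theorem 1.2]{Be} expresses the first term of $\Omega$ as
$$\frac{1}{\int e^{-\phi}}\Big(\int\chi\,e^{-\phi}+\big\langle(\Delta'+1)^{-1}\kappa,\kappa\big\rangle\Big).$$
Here $\kappa$ represents the Kodaira-Spencer class and $\Delta'$ is a nonnegative Laplacian. The second term of $\Omega$ is $-\int\chi\,g(\mu)\omega^n/V_g$. At $b=0$ the two integrals of $\chi$ cancel, because $\Xi_0=0$. What remains is positive, since $\kappa\ne0$.

Choose a $K$-invariant potential $\Psi$ of $\Omega$, and subtract the pluriharmonic part of its Taylor polynomial of degree two. Then $\Psi(b)$ is comparable to $|b|^2$ on a small closed ball. Let $b_i'$ minimize $\Psi$ on the intersection of this ball with the closure of $K^{\C}b_i$. Then $|b_i'|=O(|b_i|)$, so $b_i'$ is an interior point for large $i$. Thus $d\Psi$ vanishes along the $K^{\C}$-orbit at $b_i'$. This says that the moment map vanishes there, so $\phi_{b_i'}$ is a soliton by (\ref{zero}).

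Finally, $F+b_i'$ lies in the closure of $G\cdot(F+b_i)$, and this orbit is closed. So $X_{F+b_i'}\cong X_{F_i}$. Since $b_i'\to0$, the solitons converge smoothly to $\phi_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{inj} and \ref{cont}, $\iota$ is a continuous injection of a compact connected space into a Hausdorff space. So it is a homeomorphism onto a closed connected subset. By Lemma \ref{open} this subset is open, and hence it is a connected component. The dimension of $X_F$ is $m+q+2N=n$.
\end{proof}

\section{Further remarks and questions on closedness}

In \cite{Zh} a complex structure is called relative stable if the dimension of its space of holomorphic vector fields is locally minimal. Question 4.4 of that paper asks whether this condition gives closedness for K\"ahler-Einstein metrics. Our family shows that it does not do so for solitons.

\begin{example}
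Take $m=2$ and $d=4$. Let $F$ correspond, as in Lemma \ref{castling}, to the quartic $f=x_0f_3(x_1,x_2)+f_4(x_1,x_2)$, with $f_3$ and $f_4$ general. It is unstable because it has a triple point. It is not a fourth power, so $D_F$ is smooth.

A connected group preserving the curve fixes the triple point and its three tangents. So it acts by maps $x_0\mapsto\lambda x_0+l(x_1,x_2)$, and these are trivial since $f_3$ does not divide $f_4$. By Lemma \ref{deform}, $X_F$ is relative stable. It is a limit of the manifolds $X_{F'}$ with $F'$ stable, all of which carry solitons. By Theorem \ref{t2}, $X_F$ carries none. By Theorem \ref{main}, the solitons of the $X_{F'}$ nevertheless subconverge smoothly, to a soliton on a different complex manifold.
\end{example}

\begin{remark}
Our metrics are K\"ahler-Einstein exactly when
$$\int_{-1}^1\mu\,(4-\mu^2)^N\vol(L_\mu)\,d\mu=0.$$
This would hold by symmetry if we could take $L_+=L_-$. But $M$ has degree one on $\PP^{q-1}$, and it is this linearity that makes $D_F$ smooth.
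\end{remark}

\begin{question}
Does the moduli space of K\"ahler-Einstein Fano manifolds have a compact component of positive dimension? For $d\le m$ the divisors $D_F$ are themselves Fano. Is $D_F$ K\"ahler-Einstein for every polystable $F$?
\end{question}

The number $N$ given by our proof is very large, which suggests one more problem.

\begin{question}
What is the least $n$ for which $\mathcal M_n(\gamma)$ has a compact component of positive dimension?
\end{question}

\section{Appendix. An estimate for valuations on $\PP^{n_1}\times\PP^{n_2}$}

Let $Y=\PP^{n_1}\times\PP^{n_2}$ and $e=n_1+n_2$. Let $v$ be trivial or a multiple of a divisorial valuation. Choose adapted coordinates $x_{ij}$, $0\le j\le n_i$, and define $\rho_{ij},v_0,\ell,a,\sigma$ as in \S2.3. Then $v\ge v_0$ on sections, and $\sigma(L;v_0)=\ell(L)$.

We compare $v$ with $v_0$ by a Wronskian determinant. The determinant alone gives (\ref{est2}) below with $\delta=0$. The gain comes from the adapted choice of coordinates.

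\begin{theorem}\label{app}
Let $L=\OO(l_1,l_2)$ with $l_i\ge0$. Every nonzero $f\in H^0(Y,L)$ satisfies
\begin{equation}\label{est1}
v(f)\le v_0(f)+(l_1+l_2)\,h^0(L)\,a.
\end{equation}
Suppose moreover that $l_1,l_2\ge28$ and $R^{-1}\le l_1/l_2\le R$. Then, with $\delta=\frac12(28R)^{-e}$,
\begin{equation}\label{est2}
\sigma(L;v)\le\ell(L)+(1-\delta)\,a\,\max_i\frac{l_i}{n_i+1}.
\end{equation}
\end{theorem}
\begin{proof}
By homogeneity we may assume that $v$ is the order of vanishing along a prime divisor $E$ over $Y$. Let $\mathbb K=\C(Y)$, with valuation ring $O$. Order the coordinates so that $\rho_{i0}=0$. For $f\in H^0(Y,L)$ put $\tilde f=f/(x_{10}^{l_1}x_{20}^{l_2})\in\mathbb K$, so that $v(f)=v(\tilde f)$.

Let $W_L=\mathbb K\otimes_{\C}H^0(Y,L)$. Extend $v$ to $W_L$ by
$$v\Big(\sum c_\alpha\otimes f_\alpha\Big)=\min_\alpha\big(v(c_\alpha)+v(f_\alpha)\big)$$
for an adapted basis $\{f_\alpha\}$. Extend $v_0$ in the same way, using $v$ on the coefficients and the basis of monomials. The extension of $v$ satisfies $v(ff')=v(f)+v(f')$. Indeed its graded ring is a tensor product over $\C$ of two domains, and so is a domain.

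Consider the $O$-lattices $\Gamma_0=\{v_0\ge0\}\subset\Gamma=\{v\ge0\}$ in $W_L$. Comparing their determinants gives
\begin{equation}\label{length}
\operatorname{length}(\Gamma/\Gamma_0)=h^0(L)\big(\sigma(L;v)-\ell(L)\big).
\end{equation}

Choose \'etale coordinates $z_1,\dots,z_e$ at the generic point of $E$, with $E=\{z_1=0\}$. Taylor expansion gives a ring homomorphism $\tau:\mathbb K\to\mathbb K[[\epsilon_1,\dots,\epsilon_e]]$ with
$$\tau(z_1)=z_1(1+\epsilon_1),\qquad\tau(z_k)=z_k+\epsilon_k\quad(k\ge2).$$
It maps $O$ into $O[[\epsilon]]$. Hence $\tau(f)/f\in1+(\epsilon)O[[\epsilon]]$ for every $f\in\mathbb K^*$. Define $\tau$ on the spaces $W_L$ by $c\otimes f\mapsto c\,\tau(\tilde f)$. This map is $\mathbb K$-linear and multiplicative. For $f\in W_L$, all coefficients of $\tau(f)$ have valuation at least $v(f)$.

Put
$$P_{ij}=\tilde x_{ij}^{-1}\otimes x_{ij}-1\otimes x_{i0},\qquad1\le j\le n_i.$$
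The monomials of bidegree $(l_1,l_2)$ in the $P_{ij}$ and $x_{i0}$ form a basis of $\Gamma_0$. We have $\tau(x_{i0})=1$ and $\tau(P_{ij})\in(\epsilon)O[[\epsilon]]$. The linear terms of the $\tau(P_{ij})$ form the matrix expressing the forms $d\log\tilde x_{ij}$ in the basis $dz_1/z_1,dz_2,\dots,dz_e$. By the definition of log discrepancy, its determinant has valuation $a$.

Make an invertible $O$-linear change of the variables, to $(\epsilon',\epsilon'')$, so that the linear terms of the $\tau(P_{1j})$ involve only the $n_1$ variables $\epsilon'$. The matrix becomes block triangular. Let $J_1,J_2$ be its diagonal blocks, and put
$$a_i=v(\det J_i),\qquad\theta=\frac{l_1a_1}{n_1+1}+\frac{l_2a_2}{n_2+1}.$$
Then $a_i\ge0$ and $a_1+a_2=a$. Give the variables $\epsilon'$ degree $3$ and the variables $\epsilon''$ degree $2$. With this grading,
\begin{equation}\label{initial}
\begin{aligned}
\tau(P_{1j})&=(J_1\epsilon')_j+\text{terms of degree}\ge4,\\
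\tau(P_{2j})&=(J_2\epsilon'')_j+\text{terms of degree}\ge3.
\end{aligned}
\end{equation}

Let $I$ be the set of monomials having at most $l_1$ factors from $\epsilon'$ and at most $l_2$ factors from $\epsilon''$. Let $\Phi:W_L\to\mathbb K^I$ send $f$ to the corresponding coefficients of $\tau(f)$. Then $\Phi(\Gamma)\subset O^I$. By (\ref{initial}), the matrix of $\Phi$ in our basis of $\Gamma_0$ is block triangular. Its diagonal blocks are $\Sym^{k_1}J_1\otimes\Sym^{k_2}J_2$, for $0\le k_i\le l_i$. The determinant of such a block has valuation equal to its size times $k_1a_1/n_1+k_2a_2/n_2$. The mean of $k_i$ over $I$ is $n_il_i/(n_i+1)$. Therefore
\begin{equation}\label{det}
\operatorname{length}\big(O^I/\Phi(\Gamma_0)\big)=h^0(L)\,\theta.
\end{equation}
In particular $\Gamma/\Gamma_0$ has length at most $h^0(L)\theta$. So $v(f)-v_0(f)\le h^0(L)\theta$ for all $f\neq0$, which gives (\ref{est1}).

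To prove (\ref{est2}) we bound the length of $O^I/\Phi(\Gamma)$ from below. By the Smith normal form of $J_i$, there is a combination $Q_i=\sum_jc_{ij}P_{ij}$ with $\min_jv(c_{ij})=0$ whose leading term in (\ref{initial}) has coefficients of valuation at least $a_i/n_i$. Since the coordinates are adapted, $v=v_0$ on $W_{\OO(1,0)}$ and on $W_{\OO(0,1)}$. Hence $v(Q_i)=0$.

Put $\lambda=1/(28R)$, $r_i=\lceil\lambda l_i\rceil$ and $r=3r_1+2r_2$. Then
$$r_i+r\le7\lambda Rl_i+7\le l_i/2.$$
Consider the subspace
$$W'=Q_1^{l_1-r_1}Q_2^{l_2-r_2}\,W_{\OO(r_1,r_2)}\subset W_L.$$
Its dimension is at least $\lambda^eh^0(L)$, because $r_i+j\ge\lambda(l_i+j)$ for all $j\ge1$.

Let $f=Q_1^{l_1-r_1}Q_2^{l_2-r_2}f'\in W'$, so that $v(f)=v(f')$. Every monomial in $I$ has degree at most
$$3l_1+2l_2=3(l_1-r_1)+2(l_2-r_2)+r.$$
Expand $\tau(f)$ as a product, and consider a term that contributes to $\Phi(f)$. By (\ref{initial}), at most $r$ of the factors $\tau(Q_i)$ contribute anything other than their leading term. All the $\tau(Q_i)$ have coefficients in $O$. So every entry of $\Phi(f)$ has valuation at least
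$$v(f')+\sum_i(l_i-r_i-r)\frac{a_i}{n_i}\ \ge\ v(f)+\frac\theta2.$$

Extend a basis of $\Gamma\cap W'$ to a basis of $\Gamma$, and take the determinant of $\Phi$ in this basis. We obtain
$$\operatorname{length}\big(O^I/\Phi(\Gamma)\big)\ge\tfrac12\lambda^eh^0(L)\,\theta=\delta\,h^0(L)\,\theta.$$
Together with (\ref{length}) and (\ref{det}), this gives $\sigma(L;v)-\ell(L)\le(1-\delta)\theta$. Since $\theta\le a\max_il_i/(n_i+1)$, the estimate (\ref{est2}) follows.
\end{proof}

\end{document}
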